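\documentclass[oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proc}[thm]{Procedure}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Aqs}{A_n^{(\mathbf q;\mathbf s)}}
\newcommand{\bl}{\boldsymbol\ell}

\begin{document}

\title{Enumeration of Maps with Arbitrary Support Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give the generating series, by genus, for the orientable embeddings of any graph with loops and multiple edges. It is a signed sum of products of factorials, and the number of summation variables does not depend on the multiplicities. This removes the tree hypothesis from Chan's generalization of the Harer-Zagier and Goulden-Slofstra formulas. As a consequence, the genus distribution can be computed in polynomial time for graphs of bounded treewidth, with no bound on the degrees. We show that the problem is \#P-hard for every other minor-closed class of support graphs. We also prove that the genus polynomial of every tree-like graph has only real zeros, and that this fails when the support graph is a triangle.
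\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$ and $y^{(r)}=y(y+1)\cdots(y+r-1)$, and let $\cyc(\pi)$ be the number of cycles of a permutation $\pi$. Fix $n\ge1$, a vector $\mathbf q=(q_1,\dots,q_n)$ and a symmetric array $\mathbf s=(s_{i,k})_{i\ne k}$ of non-negative integers. Put $s_i=\sum_{k\ne i}s_{i,k}$, $p_i=2q_i+s_i$ and $m=\frac12\sum_ip_i$, and assume that every $p_i$ is positive. The \emph{support graph} $G$ is the simple graph on $[n]$ whose edges are the pairs $\{i,k\}$ with $s_{i,k}>0$.

Let $H$ be the disjoint union of sets $H_1,\dots,H_n$ of sizes $p_1,\dots,p_n$, and let $\gamma$ be a permutation of $H$ whose orbits are the $H_i$. Let $\mathcal P$ be the set of pairings of $H$ with $q_i$ pairs inside $H_i$ and $s_{i,k}$ pairs between $H_i$ and $H_k$. Regarding pairings as involutions, we study the series
\[
\Aqs(x)=\sum_{\mu\in\mathcal P}x^{\cyc(\mu\gamma^{-1})}.
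\]

To state our formula, we give each vertex $i$ a \emph{positive site} $2i-1$ and a \emph{negative site} $2i$. The letters $a,b,c$ denote sites, and $\epsilon_a=(-1)^{a-1}$ is the sign of $a$. An ordered pair of sites is \emph{odd} if its two signs differ.

\begin{defn}\label{def:array}
Let $\alpha$ consist of non-negative integers $u_{ab}=u_{ba}$, for $a,b\in[2n]$, and $t_{acb}$, for $a,b,c\in[2n]$ with $c<\min(a,b)$. Put
\[
h_a=u_{aa}+\sum_bu_{ab},\qquad r_c=\sum_{a,b>c}t_{acb},\qquad
N_{ab}=(1+\delta_{ab})u_{ab}+\sum_{c<\min(a,b)}t_{acb}.
\]
We call $\alpha$ a \emph{transfer array} for $(\mathbf q;\mathbf s)$ if the following hold.
\begin{enumerate}
\item[(T1)] For each $i$, we have $u_{2i-1,2i-1}+u_{2i-1,2i}+u_{2i,2i}=q_i$. For $i<k$, the four numbers $u_{ab}$ with $a\in\{2i-1,2i\}$ and $b\in\{2k-1,2k\}$ sum to $s_{i,k}$.
\item[(T2)] For $c<a$, we have $N_{ac}=\sum_{b>c}t_{acb}$ and $N_{ca}=\sum_{b>c}t_{bca}$.
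\item[(T3)] For each odd pair $(a,b)$, we have $N_{ab}\le1$.
\end{enumerate}
The \emph{link graph} of $\alpha$ has as nodes the odd pairs $(a,b)$ with $N_{ab}=1$. A node $(a,b)$ is joined to $(b,a)$ if $u_{ab}=1$. Also, whenever $t_{acb}>0$ and $a,c,b$ do not all have the same sign, the two odd pairs among $(a,c)$, $(c,b)$, $(a,b)$ are joined. Let $\lambda$ be the number of components of this graph, and let
\[
\nu=\sum_{\substack{a\le b\\ a,b\text{ negative}}}u_{ab}+\sum_{\substack{a,b\text{ negative}\\ c\text{ positive}}}t_{acb}.
\]
The \emph{weight} of $\alpha$ is
\[
\wt(\alpha)=(-1)^{\lambda+\nu}\,
\frac{\prod_{a\ne b}N_{ab}!}{\prod_a2^{u_{aa}}\prod_{a\le b}u_{ab}!\prod_{a,c,b}t_{acb}!}
\prod_{c=1}^{2n}(\epsilon_cx+r_c)^{(N_{cc})}.
\]
\end{defn}

The following is our main theorem.

\begin{thm}\label{thm:main}
For all $n$, $\mathbf q$ and $\mathbf s$, with no condition on the support graph,
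\[
\Aqs(x)=\sum_\alpha h_1h_3\cdots h_{2n-1}\,\wt(\alpha),
\]
where the sum is over the transfer arrays for $(\mathbf q;\mathbf s)$.
\end{thm}

The sum is finite, each term is a polynomial in $x$, and there are $O(n^3)$ summation variables however large $\mathbf q$ and $\mathbf s$ are. For example, if $n=1$ then $t_{212}=u_{12}\in\{0,1\}$. Writing $u=u_{11}$ and $v=u_{22}$, the sum becomes
\[
\sum_{u+v=q}(-1)^v\frac{2u\,x^{(2u)}(-x)^{(2v)}}{2^q\,u!\,v!}
+\sum_{u+v=q-1}(-1)^v\frac{(2u+1)(x+1)^{(2u)}(-x)^{(2v+1)}}{2^{q-1}\,u!\,v!},
\]
which is $x^2$ for $q=1$ and $2x^3+x$ for $q=2$.

Loops and cut vertices can be summed out in closed form. By a \emph{block} of $G$ we mean a bridge or a maximal 2-connected subgraph. Let $d_i$ be the number of blocks containing $i$, and put
\[
R_i=q_i+s_i-d_i+1,\qquad
V_i(y)=\frac{p_i!}{2^{q_i}q_i!\,R_i!}\sum_{j=0}^{q_i}\binom{q_i}{j}(y-j)^{(R_i)}.
\]
For a vertex $i$ of a block $B$, let $s_{i,B}=\sum_{k\in B,\,k\ne i}s_{i,k}$. The transfer arrays of $B$ are those obtained by keeping only the vertices of $B$ and setting $\mathbf q=\mathbf 0$.

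\begin{thm}\label{thm:blocks}
For all $n$, $\mathbf q$ and $\mathbf s$,
\[
\Aqs(x)=\sum_{\bl}\ \prod_B\frac{\beta_B(\bl)}{\prod_{i\in B}(x-\ell_{i,B})^{(s_{i,B})}}\ \prod_{i=1}^nV_i(x-\ell_i).
\]
Here there is one summation variable $0\le\ell_{i,B}<s_{i,B}$ for each block $B$ and each $i\in B$, and $\ell_i=\sum_{B\ni i}\ell_{i,B}$. The factor $\beta_B(\bl)$ is the sum of $\wt(\alpha)$ over the transfer arrays of $B$ with $h_{2i}\le\ell_{i,B}$ for all $i\in B$. For a bridge $B=\{i,k\}$, it equals $(x-\ell_{i,B})^{(s_{i,k})}$ if $\ell_{i,B}=\ell_{k,B}$, and zero otherwise.
\end{thm}

In terms of maps, let $M$ be the multigraph with $q_i$ loops at $i$ and $s_{i,k}$ edges between $i$ and $k$. Up to a constant factor, $\Aqs(x)$ counts the rotation systems of $M$ by faces; see \cite{LZ}. If $M$ is connected, an embedding of genus $g$ has $2-2g-n+m$ faces. The series is then equivalent to the \emph{genus polynomial} of $M$, which counts rotation systems by genus.

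Formulas for the series were known when $G$ is a tree. The first is the case $n=1$.

\begin{thm}[Harer-Zagier \cite{HZ}]
For $q\ge1$, we have $A_1^{(q)}(x)=(2q-1)!!\sum_{k\ge1}2^{k-1}\binom q{k-1}\binom xk$.
\end{thm}

Goulden and Slofstra \cite{GS} solved the case $n=2$, and Chan extended their method to all trees. After cancelling common factorials, his result reads as follows.

\begin{thm}[Chan \cite{Chan}]\label{thm:chan}
If $G$ is a tree and $K$ is a positive integer, then
\[
\Aqs(K)=\sum_{\bl}\prod_{e}\frac1{(K-\ell_e)^{(s_e)}}\prod_{i=1}^n\frac{p_i!}{2^{q_i}q_i!}
\sum_{j=0}^{q_i}2^j\binom{q_i}j\binom{K-\ell_i+s_i-d_i}{j+s_i-d_i+1},
\]
where $0\le\ell_e<\min(s_e,K)$ for each edge $e$ of $G$, and $\ell_i=\sum_{e\ni i}\ell_e$.
\end{thm}

This is the case of Theorem~\ref{thm:blocks} in which every block is a bridge, as we check in Section~\ref{sec:blocks}. Beyond trees, the formulas we know of concern particular families, such as wheels \cite{CYw}. Unlike Chan's sum, ours has terms of both signs at positive integers. The next theorem determines when the series can be evaluated efficiently, with the size of the input measured by the number of edges $m$.

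\begin{thm}\label{thm:complexity}\leavevmode
\begin{enumerate}
\item[(a)] If $G$ has treewidth at most $w$, where $w\ge1$, then $\Aqs(x)$ can be computed in time $(2m)^{O(w^2)}$.
\item[(b)] Computing $\Aqs(2)$ is \#P-hard under polynomial-time Turing reductions, even if $G$ is planar, all $p_i$ equal $4$, and all $q_i$ and $s_{i,k}$ are at most $1$.
\item[(c)] If $G$ ranges over a minor-closed class, then the series is computable in polynomial time when the class has bounded treewidth, and is \#P-hard to compute otherwise.
\end{enumerate}
\end{thm}

Gross \cite{Gross} gave a quadratic-time algorithm for the genus distribution when the treewidth and the degrees are both bounded. Part (a) gives polynomial time without the bound on the degrees. For the minimum genus alone, a linear-time algorithm for bounded treewidth is due to Kawarabayashi, Mohar and Reed \cite{KMR}, and NP-hardness for general graphs is due to Thomassen \cite{Th}.

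Our last theorem gives a property of the series for which the tree hypothesis cannot be removed.

\begin{thm}\label{thm:zeros}
If $G$ is a tree, then all zeros of $\Aqs(x)$ lie on the imaginary axis. Hence the genus polynomial of $M$ has only real zeros, and its coefficients are log-concave. If $G$ is a triangle, the genus polynomial can have non-real zeros.
\end{thm}

Stahl \cite{Stahl} proved real-rootedness for bouquets, dipoles and cobblestone paths, and the case of stars without loops follows from a theorem of Stanley \cite{Stanley}. It is false for general graphs \cite{CL}, whose zeros are in fact dense in the complex plane \cite{CYd}.

Several of our tools come from elsewhere. The two sites at each vertex are a combinatorial version of the commuting and anticommuting variables of the supersymmetry method \cite{Efetov}. Cancellation of signs is used to enforce connectivity along a tree decomposition in \cite{BCKN}. Hook characters were applied to maps by Jackson \cite{Jackson} and Zagier \cite{Zagier}, and the permutation that the faces induce at one vertex is used, for instance, in \cite{CHMMS}.

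\section{Signed Permutations and Networks}

Fix $\mu\in\mathcal P$, so that $H$ is the set of half-edges of $M$ and the pairs of $\mu$ are its edges. Let $\Sigma$ be the group of permutations $\sigma=\sigma_1\cdots\sigma_n$, where $\sigma_i$ permutes $H_i$. A \emph{rotation system} is an element of $\Sigma$ in which each $\sigma_i$ is a single cycle. Let $F_M(x)$ be the sum of $x^{\cyc(\sigma\mu)}$ over the rotation systems.

The group $\Sigma$ acts transitively by conjugation on the rotation systems, with stabilizers of order $\prod_ip_i$. It also acts transitively on $\mathcal P$, with stabilizers of order
\[
\aut(M)=\prod_i2^{q_i}q_i!\prod_{i<k}s_{i,k}!.
\]
Summing over rotation systems and pairings in either order therefore gives
\begin{equation}\label{eq:AF}
\aut(M)\Aqs(x)=p_1\cdots p_n\,F_M(x).
\end{equation}

Our first step is to drop the requirement that each $\sigma_i$ be a single cycle. For a permutation $\rho$, let $P_\rho(z)=\prod_C(1-z^{|C|})$, where $C$ runs over the cycles of $\rho$, and define
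\[
W_M(z_1,\dots,z_n)=\sum_{\sigma\in\Sigma}x^{\cyc(\sigma\mu)}\prod_{i=1}^nP_{\sigma_i}(z_i).
\]
At $z=1$, the polynomial $P_{\sigma_i}(z)/(1-z)$ equals $p_i$ if $\sigma_i$ is a single cycle, and zero otherwise. Hence
\begin{equation}\label{eq:AW}
\aut(M)\Aqs(x)=\left.\frac{W_M}{\prod_i(1-z_i)}\right|_{z_1=\dots=z_n=1}.
\end{equation}
We will compute $W_M$ by means of the following objects.

\begin{defn}
Let $D$ be a finite set of arcs, each with a tail and a head in $[2n]$, such that every site has equal in-degree and out-degree. An arc is an \emph{exit} if its tail is negative and its head is positive, and an \emph{entry} if the reverse holds. Exits and entries are called \emph{odd}. A \emph{network} is such a set $D$ together with a bijection $\kappa$ from its exits to its entries.

A \emph{routing} is a permutation $\pi$ of $D$ such that the tail of $\pi(d)$ is the head of $d$ for all $d$. Let $D^-$ be the set of arcs with at least one negative end, and define $\hat\pi$ on $D^-$ by
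\[
\hat\pi(d)=\begin{cases}\pi(d)&\text{if the head of $d$ is negative,}\\ \kappa(d)&\text{if $d$ is an exit.}\end{cases}
\]
This is a permutation of $D^-$, since the first case maps onto the arcs with negative tail and the second onto the entries. The \emph{weight} of $\pi$ is $(-1)^{\cyc(\hat\pi)}x^{\cyc(\pi)}$, and the \emph{value} $\langle D\rangle$ is the sum of the weights of all routings. The empty network has value $1$.
\end{defn}

A \emph{signing} of $M$ is a map $\xi\colon H\to[2n]$ with $\xi(H_i)\subseteq\{2i-1,2i\}$ for all $i$. It defines a network $D_\xi$ whose arcs are the half-edges: the arc $h$ has tail $\xi(h)$ and head $\xi(\mu h)$, and $\kappa$ is the restriction of $\mu$ to the exits. Let $e(\xi)$ be the number of edges of $M$ with both halves negative.

\begin{lem}\label{lem:signing}
We have $W_M=\sum_\xi(-1)^{e(\xi)}\langle D_\xi\rangle\prod_iz_i^{|\xi^{-1}(2i)|}$.
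\end{lem}

\begin{proof}
Expanding the products $P_{\sigma_i}(z_i)$ amounts to declaring each cycle of $\sigma$ positive or negative. So $W_M$ is the sum of $(-1)^jx^{\cyc(\sigma\mu)}\prod_iz_i^{|\xi^{-1}(2i)|}$ over the pairs $(\xi,\sigma)$ with $\xi\sigma=\xi$, where $j$ is the number of negative cycles of $\sigma$. For fixed $\xi$, the permutations $\pi=\sigma\mu$ that occur are exactly the routings of $D_\xi$.

It remains to compare signs. Let $e=e(\xi)$, and let $e'$ be the number of edges with exactly one negative half. The set $D_\xi^-$ is a union of $e+e'$ pairs of $\mu$, and it contains the $2e+e'$ negative half-edges. On this set $\hat\pi=\sigma^-\mu$, where $\sigma^-$ agrees with $\sigma$ on the negative half-edges and fixes the others. As $|D_\xi^-|$ is even,
\[
(-1)^{\cyc(\hat\pi)}=\sgn(\hat\pi)=(-1)^{2e+e'-j}(-1)^{e+e'}=(-1)^{j+e}.\qedhere
\]
\end{proof}

\section{Enumeration of Networks}

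We evaluate a network by removing its sites one at a time, using three lemmas. Two arcs are \emph{parallel} if they have the same tail and the same head.

\begin{lem}\label{lem:switch}
Exchanging two values of $\kappa$ negates the weight of every routing. A network with two parallel odd arcs has value zero.
\end{lem}

\begin{proof}
The exchange multiplies $\hat\pi$ by a transposition, which proves the first claim. Interchanging the names of two parallel odd arcs does not change the value of the network. Its only effect is to exchange two values of $\kappa$, so the value equals its own negative.
\end{proof}

\begin{lem}\label{lem:loops}
Suppose that $D$ has $N$ loops at the site $c$, and $r$ other arcs with head $c$. If $D'$ is obtained by deleting these loops, then $\langle D\rangle=(\epsilon_cx+r)^{(N)}\langle D'\rangle$.
\end{lem}

\begin{proof}
Insert the loops one at a time into a routing of $D'$. When $j$ loops have been inserted, the next can be placed directly after any of the $r+j$ arcs with head $c$, and this preserves the weight. Otherwise it is a fixed point of $\pi$. It is then also a new cycle of $\hat\pi$ exactly when $c$ is negative, so the weight is multiplied by $\epsilon_cx$.
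\end{proof}

Next, let $d$ be an arc from $a$ to $c$ and $d'$ an arc from $c$ to $b$, where $a,b\ne c$. To \emph{merge} them is to replace them by one arc $d''$ from $a$ to $b$, and to update $\kappa$ as follows.
\begin{itemize}
\item If neither arc is odd, $\kappa$ is unchanged.
\item If exactly one is odd, then $d''$ is an odd arc of the same kind, and takes its place in $\kappa$.
\item If both are odd, then one is an exit $e$, the other is an entry $f$, and $d''$ is not odd. If $\kappa(e)=f$, we delete this pair from $\kappa$ and call the merge \emph{closing}. Otherwise the new bijection sends $\kappa^{-1}(f)$ to $\kappa(e)$.
\end{itemize}
The \emph{sign} of the merge has one factor $-1$ if the merge is closing, and one factor $-1$ if $c$ is positive and $a,b$ are both negative.

\begin{lem}\label{lem:merge}
Replacing the consecutive arcs $d,d'$ by $d''$ is a bijection from the routings with $\pi(d)=d'$ to the routings of the merged network. It multiplies each weight by the sign of the merge.
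\end{lem}

\begin{proof}
The map is a bijection and preserves $\cyc(\pi)$, so we need only follow $\hat\pi$. We consider the signs of $(a,c,b)$. For $(+,+,+)$, $(+,+,-)$ and $(-,+,+)$, the permutation $\hat\pi$ changes at most by the renaming of one arc. For $(-,-,-)$, $(+,-,-)$ and $(-,-,+)$, we have $\hat\pi(d)=d'$, and these two consecutive elements are replaced by $d''$. In these six cases $\cyc(\hat\pi)$ is preserved, as required.

In the other two cases both arcs are odd. Suppose first that the merge is closing. For $(+,-,+)$, the arcs $d,d'$ form a cycle of $\hat\pi$. This cycle disappears, so the weight is negated. For $(-,+,-)$, we have $\hat\pi(d)=\kappa(d)=d'$, and these consecutive elements are replaced by $d''$, so the weight is preserved. Both outcomes agree with the sign of the merge.

If the merge is not closing, exchange the values of $\kappa$ at $e$ and $\kappa^{-1}(f)$. This makes the merge closing without changing the merged network, and by Lemma~\ref{lem:switch} it negates every weight. The claim follows from the closing case.
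\end{proof}

\begin{proc}\label{proc:elim}
To \emph{eliminate} a site $c$ from a network, do the following.
\begin{enumerate}
\item If two parallel odd arcs have an end at $c$, discard the network.
\item Delete the loops at $c$, and multiply by the factor in Lemma~\ref{lem:loops}.
\item For each bijection $\theta$ from the arcs with head $c$ to the arcs with tail $c$, merge the pairs $d,\theta(d)$ one after another, and multiply by the signs of these merges. Take the formal sum over $\theta$.
\end{enumerate}
\end{proc}

After step 2, each routing extends exactly one $\theta$. By the three lemmas, the procedure therefore replaces a network by a linear combination of networks that avoid $c$, with the same total value.

\begin{thm}\label{thm:W}
We have $W_M=\aut(M)\sum_\alpha\wt(\alpha)\prod_iz_i^{h_{2i}}$, where $\alpha$ runs over the transfer arrays for $(\mathbf q;\mathbf s)$.
\end{thm}

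\begin{proof}
In Lemma~\ref{lem:signing}, eliminate the sites $1,2,\dots,2n$ from each $D_\xi$, in this order. This writes $W_M$ as a sum over \emph{runs}, where a run consists of a signing $\xi$ and successive bijections $\theta_1,\dots,\theta_{2n}$ for which the network is never discarded. Given a run, let $u_{ab}$ be the number of edges whose halves are sent by $\xi$ to $a$ and $b$. Let $t_{acb}$ be the number of merges of an arc from $a$ to $c$ with an arc from $c$ to $b$. Then $h_a=|\xi^{-1}(a)|$.

The number of arcs from $a$ to $b$ that ever appear is $N_{ab}$. All of them are present when the elimination of the site $\min(a,b)$ begins, and none are left when it ends. Hence (T2) says that each arc at $c$ other than a loop is merged exactly once, and (T3) says that the network is never discarded. Since (T1) holds for every signing, each run gives a transfer array.

Conversely, fix a transfer array. A loop of $M$ with halves of different signs can be signed in two ways, so the number of signings with the given $u$ is
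\[
\frac{\prod_i2^{u_{2i-1,2i}}q_i!\prod_{i<k}s_{i,k}!}{\prod_{a\le b}u_{ab}!}
=\frac{\aut(M)}{\prod_a2^{u_{aa}}\prod_{a\le b}u_{ab}!}.
\]
Whatever the earlier choices, (T2) shows that the number of bijections $\theta_c$ with the given $t_{acb}$ is
\begin{equation}\label{eq:theta}
\frac{\prod_{a>c}N_{ac}!\,N_{ca}!}{\prod_{a,b>c}t_{acb}!}.
\end{equation}
The loops at $c$ contribute $(\epsilon_cx+r_c)^{(N_{cc})}$. The factor $(-1)^{e(\xi)}$ and the signs of the merges contribute $(-1)^\nu$, together with one factor $-1$ for each closing merge.

It remains to show that every such run has $\lambda$ closing merges. By (T3), the odd arcs that ever appear can be identified with the nodes of the link graph. Build this graph as the run proceeds, starting with the links given by $u$ and adding the link of each merge when it is made. We claim that at all times, each component contains either no arc of the current network, or exactly two, of the form $e$ and $\kappa(e)$. This holds at the start. A merge involving one odd arc adds the new arc to the component of the arc it replaces. A non-closing merge of two odd arcs $e,f$ unites two components, leaving the current arcs $\kappa^{-1}(f)$ and $\kappa(e)$, which are then matched. A closing merge removes both current arcs of one component. This proves the claim. As no arcs are left at the end, each component contains exactly one closing merge.
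\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The functional $f\mapsto p_if(1)-f'(1)$ sends $(1-z)g(z)$ to $g(1)$, and sends $z^{h_{2i}}$ to $p_i-h_{2i}=h_{2i-1}$. Apply it in each variable $z_i$ to Theorem~\ref{thm:W}, and use \eqref{eq:AW}.
\end{proof}

\section{Enumeration by Blocks}\label{sec:blocks}

We now rescale $W_M$ so that it becomes multiplicative at cut vertices. Over $\mathbb Q(x)$, the polynomials in $z$ of degree at most $p$ that vanish at $1$ have the basis $(1-z)z^\ell$, $0\le\ell<p$. Let $\Delta_p$ be the invertible linear operator that multiplies $(1-z)z^\ell$ by $(x-\ell)^{(p)}$.

\begin{lem}\label{lem:hooks}
Let $\rho$ be a permutation of $[p]$. With sums over all permutations $\sigma$ of $[p]$,
\[
\sum_\sigma x^{\cyc(\sigma\rho)}P_\sigma(z)=\Delta_pP_\rho(z),\qquad
\sum_\sigma P_\sigma(z)P_\sigma(z')=p!\,(1-z)(1-z')\sum_{\ell=0}^{p-1}(zz')^\ell.
\]
\end{lem}

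\begin{proof}
We use two standard expansions in irreducible characters \cite[Chapter I]{Mac}:
\[
P_\sigma(z)=(1-z)\sum_{\ell=0}^{p-1}\chi^{(p-\ell,1^\ell)}(\sigma)(-z)^\ell,\qquad
x^{\cyc(\sigma)}=\sum_{\eta\vdash p}\frac{\chi^\eta(1)}{p!}\chi^\eta(\sigma)\prod_{(i,j)\in\eta}(x+j-i).
\]
For $\eta=(p-\ell,1^\ell)$ the last product is $(x-\ell)^{(p)}$. Both identities now follow from the orthogonality relation $\sum_\sigma\chi^\eta(\sigma\rho)\chi^{\eta'}(\sigma)=\delta_{\eta\eta'}\,p!\,\chi^\eta(\rho)/\chi^\eta(1)$.
\end{proof}

For a multigraph $M$ without isolated vertices, let $\Psi_M$ be the result of applying $\Delta_{p_i}^{-1}$ to $W_M$ in the variable $z_i$, for every vertex $i$, where $p_i$ is the degree of $i$ in $M$.

\begin{lem}\label{lem:glue}
If $M$ is the union of edge-disjoint multigraphs $M'$ and $M''$ with at most one common vertex, then $\Psi_M=\Psi_{M'}\Psi_{M''}$.
\end{lem}

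\begin{proof}
This is clear if there is no common vertex, so let $v$ be the common vertex. Fix $\sigma_i$ for all $i\ne v$, and put $\phi=\bigl(\prod_{i\ne v}\sigma_i\bigr)\mu$. Let $j$ be the number of cycles of $\phi$ that avoid $H_v$. Let $\rho$ be the permutation of $H_v$ obtained by erasing all other elements from the cycles of $\phi$. Then $\cyc(\sigma_v\phi)=j+\cyc(\sigma_v\rho)$, so summing over $\sigma_v$ by Lemma~\ref{lem:hooks} gives
\begin{equation}\label{eq:return}
\Delta_{p_v}^{-1}W_M=\sum_{(\sigma_i)_{i\ne v}}x^jP_\rho(z_v)\prod_{i\ne v}P_{\sigma_i}(z_i).
\end{equation}
The permutation $\phi$ preserves the half-edges of $M'$ and those of $M''$. Hence the right side of \eqref{eq:return} is the product of the corresponding sums for $M'$ and $M''$. Each remaining operator $\Delta_{p_i}^{-1}$ acts on only one of these two factors, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
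By \eqref{eq:return}, a single loop at $i$ has $\Psi=1-z_i^2$. For a block $B$, let $M_B$ be the loopless part of $M$ on the vertices of $B$. By Theorem~\ref{thm:W}, $\beta_B(\bl)$ is the coefficient of $\prod_{i\in B}z_i^{\ell_{i,B}}$ in
\begin{equation}\label{eq:beta}
\frac{W_{M_B}}{\aut(M_B)\prod_{i\in B}(1-z_i)},
\end{equation}
which is a polynomial of degree less than $s_{i,B}$ in $z_i$. We can build $M$ from its loops and the $M_B$ by repeated unions of the kind in Lemma~\ref{lem:glue}. Therefore
\[
\frac{\Psi_M}{\aut(M)}=\sum_{\bl}\prod_B\frac{\beta_B(\bl)}{\prod_{i\in B}(x-\ell_{i,B})^{(s_{i,B})}}
\prod_{i=1}^n\frac{(1-z_i)^{d_i+q_i}(1+z_i)^{q_i}z_i^{\ell_i}}{2^{q_i}q_i!}.
\]
By \eqref{eq:AW}, we obtain $\Aqs(x)$ from this by applying, in each variable, the linear functional that sends $(1-z_i)z_i^\ell$ to $(x-\ell)^{(p_i)}$. Since $y^{(p)}-(y-1)^{(p)}=p\,y^{(p-1)}$ and $R_i=p_i-(d_i+q_i-1)$, this functional sends $(1-z_i)^{d_i+q_i}z_i^\ell$ to $\frac{p_i!}{R_i!}(x-\ell)^{(R_i)}$. Expanding $(1+z_i)^{q_i}$, we see that the $i$th factor above is sent to $V_i(x-\ell_i)$. This proves the formula.

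Finally, let $B=\{i,k\}$ be a bridge and $s=s_{i,k}$. In $M_B$, identify the half-edges at either vertex with the edges, so that $\cyc(\sigma\mu)=\cyc(\sigma_i\sigma_k)$. The two identities of Lemma~\ref{lem:hooks} then show that \eqref{eq:beta} equals $\sum_{\ell=0}^{s-1}(x-\ell)^{(s)}(z_iz_k)^\ell$, as claimed.
\end{proof}

If $G$ is a tree, one variable $0\le\ell_e<s_e$ remains for each edge $e$, and we get
\begin{equation}\label{eq:tree}
\Aqs(x)=\sum_{\bl}\prod_e\frac1{(x-\ell_e)^{(s_e)}}\prod_{i=1}^nV_i(x-\ell_i).
\end{equation}
To compare this with Theorem~\ref{thm:chan}, put $Y=y+s_i-d_i$. Extracting the coefficient of $z^{R_i}$ from $(1+z)^Y(2+z)^{q_i}$ in two ways gives
\[
\sum_j\binom{q_i}j\frac{(y-j)^{(R_i)}}{R_i!}=\sum_j\binom{q_i}j\binom{Y+q_i-j}{R_i}=\sum_j2^j\binom{q_i}j\binom Y{j+s_i-d_i+1}.
\]
So \eqref{eq:tree} agrees term by term with Chan's formula at all integers $K\ge\max_es_e$, and these values determine the series.

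As an example that is not a tree, let $G$ be a triangle $B$ with all $s_{i,k}=1$. In $M_B$, the permutation $\sigma\mu$ has $j$ cycles if exactly $j\ge1$ of the $\sigma_i$ are the identity, and two cycles if none is. Then \eqref{eq:beta} gives $\beta_B(\bl)=\prod_i\bigl(1+(-1)^{\ell_i}x\bigr)+x^2-1$. If we take $\mathbf q=(2,2,2)$, then $V_i(y)=15\,y^{(2)}(y^2+y+1)$, and Theorem~\ref{thm:blocks} yields
\begin{equation}\label{eq:triangle}
A_3^{(\mathbf q;\mathbf s)}(x)=30^3\left[(2x^2+1)^3+(x^2-1)(x^2+1)^3\right]=30^3\,(x^8+10x^6+12x^4+4x^2).
\end{equation}

\section{Complexity of the Enumeration}

Procedure~\ref{proc:elim} involves only the part of a network near one site, and Lemma~\ref{lem:switch} limits the amount of information carried by $\kappa$. These two facts give the algorithm.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(a)]
Consider deleting the vertices of $G$ in the order $1,\dots,n$, each time making the neighbours of the deleted vertex into a clique. As $G$ has treewidth at most $w$, the vertices can be numbered so that each has at most $w$ neighbours when it is deleted. Such a numbering can be found in time $n^{O(w)}$ \cite{ACP}.

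A \emph{table} is a formal $\mathbb Z[x]$-linear combination of networks, taken up to renaming of arcs, together with a set of vertices called its \emph{scope}. Its networks may use only the sites of vertices in the scope. We multiply tables bilinearly, taking disjoint unions of networks and unions of scopes. Start with one table for each edge of $M$. Its scope is the set of ends of the edge, and its terms are $(-1)^{e(\xi)}D_\xi$ for the four signings $\xi$ of that edge. For $i=1,\dots,n$, do the following.
\begin{enumerate}
\item Replace the tables whose scope contains $i$ by their product.
\item Multiply each network of this product by its number of arcs with tail $2i-1$.
\item Eliminate the sites $2i-1$ and $2i$, and remove $i$ from the scope.
\end{enumerate}
Throughout, discard any network with two parallel odd arcs. By Lemma~\ref{lem:switch}, every disjoint union containing it has value zero.

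Lemma~\ref{lem:signing} and the functional in the proof of Theorem~\ref{thm:main} give
\[
\aut(M)\Aqs(x)=\sum_\xi(-1)^{e(\xi)}\langle D_\xi\rangle\prod_i|\xi^{-1}(2i-1)|.
\]
Eliminating other sites does not change the number of arcs with tail $2i-1$, so step 2 supplies the factor $|\xi^{-1}(2i-1)|$. Also, eliminating a site commutes with disjoint union with a network that avoids that site. Hence the product of the final tables, all of which have empty scope, is $\aut(M)\Aqs(x)$.

At the start of round $i$, every scope is a clique of the current graph. So the scope formed in step 1 consists of $i$ and some of its neighbours, and has at most $w+1$ vertices. A network in any table thus has at most $2w+2$ sites, $2m$ arcs and $(w+1)^2$ exits. It is determined by its arc multiplicities and by $\kappa$, so a table has $(2m)^{O(w^2)}$ terms.

In an elimination, the bijections $\theta$ with the same numbers $t_{acb}$ differ only by permutations of parallel arcs that are not odd. It is therefore enough to carry out one of them and multiply by \eqref{eq:theta}, which leaves $(2m)^{O(w^2)}$ cases. Each loop deletion or merge removes one arc, and accounts for a factor of at most $2m+1$ in the sum of the absolute values of the coefficients. So all polynomials that occur have degree at most $2m$ and coefficients of $O(m\log 2m)$ bits. There are $O(m)$ operations on tables, and the bound follows.
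\end{proof}

With this numbering, $N_{ab}$ can be non-zero only if the vertices of $a$ and $b$ are equal or become adjacent during the deletions. Hence only $O(nw^2)$ of the summation variables in Theorem~\ref{thm:main} can be non-zero.

For hardness we use the standard method of polynomial interpolation. We start from Vertigan's theorem \cite{Vertigan}, in the following special case: evaluating the Tutte polynomial $T_\Gamma(4,4)$ of a planar graph $\Gamma$ is \#P-hard.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(b) and (c)]
In this proof $a,b,c,d$ denote edge labels. For a 4-regular multigraph $M$, let $J(M)$ be the sum, over all labellings of the edges by $\{1,2,3\}$, of the product over the vertices of
\begin{equation}\label{eq:tensor}
\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc},
\end{equation}
where $a,b,c,d$ are the labels at the vertex. We first reduce the computation of $J$ for planar $M$ to the problem in (b).

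Let $\tau_0,\tau_1,\tau_2,\tau_3$ be the $2\times2$ identity matrix and the three Pauli matrices, each divided by $\sqrt2$. Let $f(a,b,c,d)$ be the sum of the traces of the products of $\tau_a,\tau_b,\tau_c,\tau_d$ in the six cyclic orders. The number $2^{\cyc(\sigma\mu)}$ counts the colourings of the faces with two colours, and $\sum_a(\tau_a)_{ij}(\tau_a)_{kl}=\delta_{il}\delta_{jk}$. Expanding the traces therefore shows that $F_M(2)$ is the sum, over all labellings of the edges by $\{0,1,2,3\}$, of the product of $f$ over the vertices.

For non-zero labels, $\tr(\tau_a\tau_b\tau_c\tau_d)=\frac12(\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc})$, so $f$ equals \eqref{eq:tensor}. For arbitrary labels,
\[
\sum_{c=0}^3f(a,b,c,c)=8\tr(\tau_a\tau_b)+2\tr(\tau_a)\tr(\tau_b)=\delta_{ab}(8+4\delta_{a0}).
\]
Form $M_k$ by subdividing each edge of $M$ with $k$ new vertices and adding a loop at each new vertex. Then
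\[
F_{M_k}(2)=\sum_{j=0}^mC_j\,(12^j8^{m-j})^k,
\]
where $C_j$ is the contribution to $F_M(2)$ of the labellings with exactly $j$ zeros. For $k\ge2$, the multigraph $M_k$ satisfies the restrictions in (b). By \eqref{eq:AF}, the values of its series at $x=2$ for $2\le k\le m+2$ give a non-singular Vandermonde system, from which we find $C_0=J(M)$.

Next we reduce $T_\Gamma(4,4)$ to $J$. Draw a vertex with two half-edges on the left and two on the right, and regard \eqref{eq:tensor} as the operator $I+S+U$ on $\mathbb R^3\otimes\mathbb R^3$. Here $I$ joins left to right without a crossing, $S$ is the crossing, and $U$ joins the two half-edges on each side. We have $S^2=I$, $SU=US=U$ and $U^2=3U$, so two vertices in series give $2I+2S+7U$. A quarter turn of this plane gadget exchanges $I$ and $U$, and gives
\[
7I+2S+2U=5\Pi_1+9\Pi_2+15\Pi_3,
\]
where $\Pi_1,\Pi_2,\Pi_3$ project onto the antisymmetric, the traceless symmetric and the scalar tensors.

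We may assume that $\Gamma$ is a connected plane graph with $L\ge1$ edges. Replace each of the $L$ vertices of its medial graph by $k$ turned gadgets in series. The result is planar and 4-regular, and its value of $J$ is
\[
\sum_{i+j+l=L}C_{ijl}\,(5^i9^j15^l)^k,
\]
where $C_{ijl}$ is the total contribution of placing $\Pi_1,\Pi_2,\Pi_3$ at $i,j,l$ of the vertices, respectively. The bases $5^{L-j}3^{2j+l}$ are distinct, so $O(L^2)$ values of $k$ determine all the $C_{ijl}$. We can then compute $\sum C_{ijl}4^l$, which is the result of placing $\Pi_1+\Pi_2+4\Pi_3=I+U$ at every vertex.

The choices of $I$ or $U$ at the vertices correspond to the edge subsets $X$ of $\Gamma$. The resulting closed curves form the boundary of a neighbourhood of the spanning subgraph with edge set $X$. If this subgraph has $k(X)$ components, then by Euler's formula there are $2k(X)+|X|-|V(\Gamma)|$ curves, and each has three labels available. Hence
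\[
\sum C_{ijl}4^l=\sum_X3^{2k(X)+|X|-|V(\Gamma)|}=3\,T_\Gamma(4,4),
\]
which proves (b). Part (c) follows from (a) and (b), since a minor-closed class of unbounded treewidth contains every planar graph \cite{RS}.
\end{proof}

\section{Zeros of the Series for Tree-like Maps}

We prove Theorem~\ref{thm:zeros} by evaluating \eqref{eq:tree} from the leaves towards a root, applying two lemmas alternately. The first is a variant of the argument of Stanley \cite{Stanley}, and the second rests on Laguerre's classical argument for polar derivatives. Call a polynomial in $z$ \emph{stable} if it has no zero with $|z|<1$. A stable polynomial of degree at most $d$ has the form $C\prod_{j=1}^d(1-\omega_jz)$, with $C\ne0$ and $|\omega_j|\le1$. Let $E$ be the shift operator $Ef(y)=f(y-1)$.

\begin{lem}\label{lem:shift}
Let $e\ge1$, and let $\Phi$ be stable of degree at most $d$. Then $\Phi(E)\,y^{(d+e)}=y^{(e)}Q(y)$, where $Q$ is a polynomial with no zero in $\Re y>-(e-1)/2$.
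\end{lem}

\begin{proof}
Apply the factors $1-\omega_jE$ one at a time, starting from $y^{(d+e)}\cdot1$. Suppose that $Q$ has no zero in $\Re y>-r/2$. We have
\[
(1-\omega E)\bigl(y^{(r+1)}Q(y)\bigr)=y^{(r)}\bigl[(y+r)Q(y)-\omega(y-1)Q(y-1)\bigr].
\]
If $\Re y>-(r-1)/2$, then $|y+r|>|y-1|$, and $|y-\zeta|>|y-1-\zeta|$ for every zero $\zeta$ of $Q$. As $|\omega|\le1$, the bracket has no zero in this half-plane, and the lemma follows by induction.
\end{proof}

\begin{lem}\label{lem:polar}
Let $e\ge1$ and $\Re x>0$. If the polynomial $Q$ has no zero in $\Re y>-(e-1)/2$, then $\sum_{\ell=0}^{e-1}Q(x-\ell)z^\ell$ is stable.
\end{lem}

\begin{proof}
Up to a non-zero constant, this polynomial is obtained from the stable polynomial $1+z+\dots+z^{e-1}$ by applying $f\mapsto(x-\zeta)f-zf'$ once for each zero $\zeta$ of $Q$. These operators do not raise the degree. If $f$ is stable of degree at most $e-1$ and $|z|<1$, then
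\[
\Re\frac{zf'(z)}{f(z)}=\sum_{j=1}^{e-1}\Re\left(1-\frac1{1-\omega_jz}\right)\le\frac{e-1}2<\Re(x-\zeta).
\]
So each of the operators preserves stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
Root the tree $G$ at $n$. For $i\ne n$, let $e_i=s_{i,k}$ where $k$ is the parent of $i$, and let $e_n=1$. Working from the leaves, define
\[
\Phi_i(z)=(1+z)^{q_i}\prod_{k\text{ child of }i}g_k(z),\qquad
Q_i(y)=\frac{\Phi_i(E)\,y^{(R_i)}}{y^{(e_i)}},\qquad
g_i(z)=\sum_{\ell=0}^{e_i-1}Q_i(x-\ell)z^\ell,
\]
where $E$ acts on $y$ only. The degree of $\Phi_i$ in $z$ is at most $q_i+\sum_k(e_k-1)=R_i-e_i$, and $y^{(e_i)}$ divides $(y-j)^{(R_i)}$ for $0\le j\le R_i-e_i$. So all three expressions are polynomials, with coefficients that are polynomials in $x$. Expanding the recursion and comparing with \eqref{eq:tree} gives the polynomial identity
\[
\Aqs(x)=x\,g_n(0)\prod_{i=1}^n\frac{p_i!}{2^{q_i}q_i!\,R_i!}.
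\]

Now fix $x$ with $\Re x>0$. If $g_k$ is stable for every child $k$ of $i$, then $\Phi_i$ is stable, and so is $g_i$ by Lemmas~\ref{lem:shift} and~\ref{lem:polar}. By induction $g_n(0)\ne0$, so $\Aqs$ has no zero with positive real part. By Euler's formula it is an even or an odd polynomial, so all its zeros lie on the imaginary axis. It is a constant multiple of $x^{2-n+m}$ times the genus polynomial evaluated at $x^{-2}$. Hence the genus polynomial has only real zeros, and log-concavity follows from Newton's inequalities.

For the triangle in \eqref{eq:triangle}, the genus polynomial is a multiple of $1+10z+12z^2+4z^3$. Its discriminant is $-304$, so it has two non-real zeros.
\end{proof}

\end{document}
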